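# The Euler characteristics that occur for caustics in five-dimensional manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedykh found universal linear relations between the Euler characteristics of the multisingularity manifolds of a generic Lagrangian map to a five-dimensional manifold. He conjectured that these relations are complete over $\mathbb R$. We determine exactly which collections of Euler characteristics occur, for every closed connected target and for $\mathbb R^5$. The answer depends on orientability: an orientable target imposes an additional, non-linear condition modulo 3. It follows that Sedykh's relations are complete even over $\mathbb Z$. We also add four congruences for caustics to the ten known ones and prove that these fourteen form a complete list.

## 1. Introduction

### 1.1. Notation

A Lagrangian map $f:L\to V$ is the composition of a Lagrangian immersion of $L$ with the projection of a Lagrangian fibration over $V$ [A]. Embedded Lagrangian submanifolds are treated in §8. Unless stated otherwise, $L$ and $V$ are closed 5-manifolds and $V$ is connected. We do not require $L$ to be connected.

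The germs of a generic $f$ have types
$$A_1,\ A_2,\ A_3^\pm,\ A_4,\ A_5^\pm,\ A_6,\ D_4^\pm,\ D_5^\pm,\ D_6^\pm,\ E_6^\pm .$$
The *type* of a point of $V$ is the formal commutative product of the types of its preimages. The empty product is $\mathbf 1$. Put
$$t=A_1,\qquad s=1+t^2 .$$
A type whose factors have subscripts $\mu_j$ has *codimension* $\sum(\mu_j-1)$ and *parity* $\sum\mu_j \bmod 2$. The points of type $X$ form a submanifold $X_f\subset V$ of that codimension, called a stratum. Points whose type has codimension 5 are called *isolated points*. The *Euler vector* of $f$ is the finitely supported function
$$e_f(X)=\chi(X_f),\qquad \operatorname{codim}X\le 5,$$
where $\chi$ is computed from ordinary homology.

### 1.2. Previous results

Let $J_Y(X)$ be the Euler characteristic of the set of points of type $Y$ in a small ball transversal to a stratum of type $X$. These numbers were computed in [S15, S23]. Every Euler vector satisfies
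$$2e(Y)=\sum_{\operatorname{codim}Y<\operatorname{codim}X\le5}(-1)^{5-\operatorname{codim}X}J_Y(X)\,e(X),\qquad \operatorname{codim}Y\in\{0,2,4\}.\tag{R}$$
The main theorem of Sedykh [S25] solves (R) explicitly for the coordinates of even codimension. A remark there conjectures that this system is complete over $\mathbb R$. Completeness is known for the analogous systems for wave fronts [S04, S12]. Our references to [S25] use the arXiv version of January 2024.

There are 31 types of odd codimension without a factor $t$: one of codimension 1, six of codimension 3 and 24 of codimension 5. In (1.1) and (1.2), such a type $X$ also denotes the number $\sum_k e_f(Xt^k)$. An omitted sign means the sum over all choices of signs. For example, $A_3^2A_2$ is a sum of three terms. Theorem 3 of [S25] gives ten congruences modulo 2:
$$\begin{gathered}
D_6\equiv D_5A_2\equiv A_4A_3\equiv A_4A_2^2\equiv0,\qquad A_6\equiv E_6,\qquad A_4\equiv A_5A_2,\\
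D_4A_3^\delta\equiv E_6^\delta+A_4A_3^-\quad(\delta=\pm),\qquad D_4A_2^2\equiv D_4\equiv A_4A_3^- .
\end{gathered}\tag{1.1}$$
The congruences $D_6\equiv0$ and $A_6\equiv E_6$ are due to Vassiliev [V]. These are the best results on the problem known to me. All of them are necessary conditions.

### 1.3. New results

Let $\Gamma$ be the directed graph with vertices $A_5^\pm t^k$, $k\ge0$, and the following edges:

* three *rungs* $A_6t^k$, $E_6^+t^k$, $E_6^-t^k$, each from $A_5^+t^{k+1}$ to $A_5^-t^{k+1}$;
* for each sign $\delta$, a *rail* $A_5^\delta A_2t^k$ from $A_5^\delta t^k$ to $A_5^\delta t^{k+2}$.

A *flow* is a finitely supported integer function $\sigma$ on the edges whose inflow equals its outflow at every vertex. Put $\sigma_\pm=\sum_k\sigma(E_6^\pm t^k)$. Call $\sigma$ *admissible* if $\sigma_+\equiv\sigma_-\pmod 3$.

**Theorem A.** *Let $V$ be a closed connected 5-manifold, and let $e$ be a finitely supported integer function on the types of codimension at most 5. Then $e$ is the Euler vector of a generic Lagrangian map from a closed manifold to $V$ if and only if:*

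* *(a) $e$ satisfies (R);*
* *(b) $e(X)\ge0$ whenever $\operatorname{codim}X=5$;*
* *(c) all types in the support of $e$ have the same parity;*
* *(d) if $V$ is orientable, there is an admissible flow $\sigma$ with $|\sigma(X)|\le e(X)$ and $\sigma(X)\equiv e(X)\pmod2$ for every edge $X$ of $\Gamma$.*

*The Euler vectors of closed immersed Lagrangian submanifolds of $T^*\mathbb R^5$ are obtained from the vectors of even parity for $S^5$ by adding $1$ to $e(\mathbf 1)$.*

For example, by (d), a generic caustic in a closed orientable 5-manifold never has exactly one $E_6$ point. In contrast, every closed non-orientable 5-manifold contains a caustic with exactly three isolated points, of types $E_6$, $A_6$ and $D_4^+A_3$ (§6).

**Corollary B.** *For every closed connected $V$, the Euler vectors generate the whole group $\mathcal E$ of finitely supported integer solutions of (R). Hence every universal linear relation, with real coefficients or modulo any integer, is a consequence of (R). In particular, Sedykh's completeness conjecture holds.*

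**Theorem C.** *In addition to (1.1), every generic Lagrangian map satisfies, modulo 2,*
$$A_5^+A_2\equiv A_5^-A_2\equiv A_3^2A_2,\qquad A_3A_2\equiv E_6+A_3A_2^3,\qquad \sum_{\text{all 31 types}}X\equiv0.\tag{1.2}$$
*For every closed connected $V$, the vectors of these 31 numbers generate exactly the subgroup of $\mathbb Z^{31}$ defined by (1.1) and (1.2). This subgroup has index $2^{14}$.*

In particular, the number of $A_5A_2$ points and the Euler characteristic of the swallowtail surface $A_4$ are both even.

## 2. Models and elementary constructions

The standard generating families are
$$\begin{aligned}
A_\mu^\pm:&\quad \pm x^{\mu+1}+q_{\mu-1}x^{\mu-1}+\dots+q_1x,\\
D_\mu^\pm:&\quad x^2y\pm y^{\mu-1}+q_{\mu-1}y^{\mu-2}+\dots+q_3y^2+q_2y+q_1x,\\
E_6^\pm:&\quad x^3\pm y^4+q_5xy^2+q_4xy+q_3y^2+q_2y+q_1x,\\
E_7:&\quad x^3+xy^3+q_6y^4+q_5y^3+q_4xy+q_3y^2+q_2y+q_1x .
\end{aligned}$$
Each defines a proper Lagrangian map to its $q$-space. For a product $X$ of codimension $c$, the *model* $M_X$ is a map to the product $\mathbb R^c$ of the $q$-spaces of the factors. It is the disjoint union of the pullbacks of their maps.

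The model is weighted homogeneous with positive weights. Thus spheres centred at $0$ are transversal to all its strata, and its one-dimensional strata are unions of orbits, which we call *rays*. If $\operatorname{codim}Y=c-1$, there are $J_Y(X)$ rays of type $Y$.

A map is *generic* if each point of the target has a *normal chart*. In such a chart the map is the product of a model with an identity map, up to adding a function of the base point to the generating family of each branch. We use the following standard facts [A, AGV].

* The models are generic.
* In dimensions at most 5, a proper Lagrangian map can be made generic by a small perturbation, relative to a closed set near which it is already generic.
* Small perturbations of a generic map preserve its Euler vector.

In our constructions all maps are *exact*, meaning that they come from Legendrian immersions $L\to J^1V$. If $g:V'\to V$ is transversal to the strata of an exact generic $f$, then the pullback $g^*f$ is exact and generic. Its local generating families are $F(\xi,g(q'))$, and its strata are $g^{-1}(X_f)$.

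The parity of the type of a point equals the degree of $f$ modulo 2. This proves the necessity of (c), and we call it the parity of $f$. Adding a copy of the zero section to $L$ multiplies all types by $t$ and changes the parity.

**Links.** For $c=\operatorname{codim}X\in\{4,5,6\}$, let $\operatorname{Lk}(X)$ be the pullback of $M_X$ by the projection $S^5\subset\mathbb R^6\to\mathbb R^c$.

* If $c=6$, its isolated points correspond to the rays of $M_X$.
* If $c=5$, it has exactly two isolated points, both of type $X$.
* If $c=4$, it has no isolated points, and each ray of type $Y$ contributes an open 2-disc to the stratum of type $Y$.

**Lemma 1.** *Let $c=\operatorname{codim}X\in\{1,3\}$ and $m\in\mathbb Z$. There is an exact generic map to $S^5$ with $e(X)=2m$ and no other strata of codimension at least $c$.*

*Proof.* In $S^{6-c}=S^5\cap\{x_1=\dots=x_{c-1}=0\}$ choose a closed hypersurface $N$ with $\chi(N)=2m$. A disjoint union of spheres and boundaries of genus two handlebodies will do. Let $\varphi$ be a function on $S^5$ whose restriction to $S^{6-c}$ has regular zero set $N$. Perturb $(x_1,\dots,x_{c-1},\varphi)$ to make it transversal to the strata of $M_X$, and pull back. ∎

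**Lemma 2 (neck).** *Let $f$ be exact and generic, with possibly disconnected target. Take two points of the same type, of codimension $0$ or $5$, with normal charts $\phi_0,\phi_1$. Remove small balls $\phi_j(\{|q|<r\})$. Attach a cylinder $S^4\times[-r,r]$ joining $\phi_0(r\omega)$ to $\phi_1(r\omega)$ for $\omega\in S^4$.*

*The new manifold carries an exact generic map with the same singularities as $f$ outside the cylinder. The cylinder contains no isolated points. In the case of codimension $0$ it contains no critical values.*

*Proof.* On each branch, subtract the added function of the base point, multiplied by a cutoff. This does not change the singularities, and it makes $f$ equal to the model over $|q|<2r$ in both charts.

Over the cylinder, pull back the model by $(\omega,u)\mapsto\rho(u)\omega$. Here $0<\rho\le r$ is smooth and equals $|u|$ near $u=\pm r$. This map avoids $0$, and it is transversal to the strata because the spheres are. ∎

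**Lemma 3 (sum).** *Let $f_1,f_2$ be exact generic maps of the same parity, to $V$ and to $S^5$ respectively. There is an exact generic map $f_1\#f_2$ to $V$ with Euler vector $e_{f_1}+e_{f_2}$. Its isolated points are those of $f_1$ and $f_2$. If the targets are oriented, the orientations at these points are preserved.*

*Proof.* If the two maps have regular values of the same type $t^k$, apply Lemma 2 at these values, with oppositely oriented charts. The strata of positive codimension are disjoint unions of the old ones. Additivity for the open strata then follows from (R).

In general, apply the construction of Lemma 1 with $X=A_2t^k$ and $N=S^1\times S^3$. The resulting map has regular values of types $t^k$ and $t^{k+2}$, and its Euler vector is zero by (R). Insert a chain of these maps between $f_1$ and $f_2$. ∎

The next lemma is a form of Arnold's computation of unoriented Legendrian cobordism of curves [A80].

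**Lemma 4.** *An exact generic map $h$ from a closed curve to $S^1$ extends to an exact generic map from a compact surface to $D^2$. Over a neighbourhood of $S^1$, the extension is the radial pullback of $h$.*

*Proof.* Let $N$ be a compact connected non-orientable surface bounded by the curve. Map a collar of $\partial N$ by the radial pullback over $\frac12\le|q|\le1$. Extend continuously to $N\to J^1\mathbb R^2$, sending the rest of $N$ over $|q|\le\frac12$.

The Legendrian immersion trivializes $TN\otimes\mathbb C$ on the collar. A formal Legendrian extension exists if this trivialization extends over $N$. The obstruction is a relative first Chern class in $H^2(N,\partial N;\mathbb Z)=\mathbb Z/2$. Connected sum with $\mathbb{RP}^2$ changes it, since $c_1(T\mathbb{RP}^2\otimes\mathbb C)$ reduces to $w_1^2\ne0$. So we may assume that it vanishes.

Gromov's relative $C^0$-dense h-principle for Legendrian immersions [EM, Ch. 16] now gives a Legendrian immersion close to our map and equal to it on a slightly smaller collar. Perturb it to be generic. ∎

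Pairs of isolated points can be cancelled without changing the target. For a related problem about cusps of smooth maps, see [EST].

**Lemma 5 (cancellation).** *Let $y_0,y_1$ be isolated points of the same type of an exact generic map to $V$. If $V$ is oriented, assume that they have normal charts of opposite orientations. Then there is an exact generic map to $V$, of the same parity, whose isolated points are the old ones except $y_0,y_1$. The remaining points keep their types and, if $V$ is oriented, their orientations.*

*Proof.* Lemma 2 gives a map $f'$ to a manifold $V'$. Choose an embedded circle $\gamma\subset V'$ that crosses the cylinder once. The two charts induce opposite orientations on the cylinder. Hence we can choose $\gamma$ with trivial normal bundle: this is automatic if $V$ is oriented, and otherwise we choose its part in $V$ suitably.

Make $\gamma$ transversal to the strata. It then has a tube $S^1\times D^4$ in which all circles $S^1\times\{z\}$ are transversal to the strata. Define $g:V'\to V'$ to be the identity outside the tube and
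$$g(\theta,z)=(\theta,\psi(|z|)z)$$
inside it, where $0\le\psi\le1$, $\psi=0$ near $0$ and $\psi=1$ near $1$. Then $g$ is transversal to the strata. The map $g^*f'$ has the same isolated points as $f'$. Over a thinner tube it is the pullback of a map $h$ to $S^1$.

Replace this thinner tube by $D^2\times S^3$, carrying the pullback of the extension of $h$ from Lemma 4. The new piece has no strata of codimension above 2.

The two surgeries on $V$ correspond to a 1-handle and a 2-handle whose attaching circle meets the belt sphere of the 1-handle once, transversally. These handles cancel, so the final target is $V$. ∎

## 3. Necessity of condition (d)

In this section $V$ is oriented and $f$ is any generic Lagrangian map.

Call a type of codimension 5 *chiral* if it is an edge of $\Gamma$, and *achiral* otherwise. Every achiral type has a factor $A_3^\pm$, $D_\mu^\pm$ or $A_2^2$. Its model therefore has a symmetry that reverses the orientation of the target: either $(x,q_1)\mapsto(-x,-q_1)$ in one factor, or the exchange of two factors $A_2$. So an achiral point has normal charts of both orientations.

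### 3.1. The flow of a map

At an $A_5^\eta$ point with generating family $F$, the local algebra is $Q=\mathbb R[w]/(w^5)$. Orient $Q/\mathbb R$ by $(w,w^2,w^3,w^4)$. This does not depend on the generator $w$, since $1+2+3+4$ is even.

The map $TV\to Q/\mathbb R$, $v\mapsto[\partial_vF]$, is onto, and its kernel is tangent to the curve $(A_5^\eta t^k)_f$. We orient this curve by calling a tangent vector $v$ positive if
$$\eta\det(v_1,v_2,v_3,v_4,v)>0$$
whenever $v_1,\dots,v_4$ map to a positive basis of $Q/\mathbb R$.

**Lemma 6.** *The model of a chiral type has exactly two rays of types $A_5^\pm t^k$. Their types are the ends of the corresponding edge of $\Gamma$. One ray is incoming and the other is outgoing. For a rung, with the target oriented by $(q_1,\dots,q_5)$, the incoming ray is the one with $A_5^+$.*

*Proof.* The count of rays is in [S25, Table 6]. For a rail, the $A_5$ curve simply crosses a fold. For the rungs, identify tangent vectors of the target with polynomials modulo constants.

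For $A_6$, the rays are given by $F_x=7(x-a)^5(x+5a)$, $a\ne0$. Here $\eta=\operatorname{sgn}a$. With $w=x-a$ we have $\partial_aF=-42aw^5$, so
$$\det(w,w^2,w^3,w^4,\partial_aF)=-42a .$$
The positive direction is that of decreasing $a$, from $A_5^+$ to $A_5^-$.

For $E_6^\delta$, the rays are given by
$$F=u^3+\delta(y^2+au)^2,\qquad u=x-\delta a^2/3,\qquad a\ne0 .$$
On the curve $F_u=0$ we have $u=-y^2/a+O(y^4)$ and $F=-y^6/a^3+O(y^8)$. Hence $\eta=-\operatorname{sgn}a$. The vectors $(y,y^2,uy,uy^2)$ map to the positive basis $(y,y^2,-y^3/a,-y^4/a)$. Finally,
$$\partial_aF=2\delta uy^2-\tfrac43a^2(y^2+au),\qquad \det(y,y^2,uy,uy^2,\partial_aF)=-\tfrac43a^3 .$$
The positive direction is that of increasing $a$, again from $A_5^+$ to $A_5^-$. ∎

Give a chiral point the sign $+1$ if the $A_5$ curve passes through it in the direction of its edge in $\Gamma$, and $-1$ otherwise. Points of the same type and opposite signs have oppositely oriented normal charts. For a rung, the sign is the orientation sign of a normal chart. Let $\sigma_f(X)$ be the sum of the signs of the points of type $X$.

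The function $\sigma_f$ is a flow. Indeed, every arc of $(A_5^\eta t^k)_f$ begins and ends at isolated points. At an achiral point, the orientation-reversing symmetry exchanges incoming and outgoing rays of this type, so they are equal in number. The same balance must therefore hold in total at the chiral points.

### 3.2. Divisibility by three

At a point of corank 2, choose a generating family $F(\xi,q)$ with $\xi\in\mathbb R^2$. The plane $K=\ker df$ is the $\xi$-plane. The derivative $F_{\xi q}$ identifies $\operatorname{coker}df$ with $K^*$. The differential of $F_{\xi\xi}$ along $L$ gives a map $TL\to S^2K^*$. Neither map depends on the choice of $F$.

Call a Lagrangian map *2-regular* if it has no points of corank at least 3 and $TL\to S^2K^*$ is onto at all points of corank 2. Generic maps are 2-regular. For a 2-regular map, the points of corank 2 form a closed surface $\Sigma$, over which there are exact sequences
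$$0\to K\to TL\to f^*TV\to K^*\to0,\qquad 0\to T\Sigma\to TL\to S^2K^*\to0 .$$
The first sequence orients $TL|_\Sigma$. Since $\det S^2K^*=(\det K^*)^{\otimes3}$, the second then orients $T\Sigma\oplus K$. Thus $K$ has an integer Euler number $\nu(f)$, which is unchanged by small perturbations.

We shall use the following rule.

> $(*)$ The orientation of $T\Sigma\oplus K$ is reversed when the orientation of $V$ is reversed, and also when $F$ is replaced by $-F$.

For the second assertion, note that $F\mapsto-F$ negates the maps to $K^*$ and to $S^2K^*$, and these bundles have ranks 2 and 3.

**Proposition 7.** *For generic $f$, we have $(\sigma_f)_+-(\sigma_f)_-=\pm3\nu(f)$.*

*Proof.* The third derivative of $F$ is a nowhere zero section $T$ of $S^3K^*$. It is a cube exactly at the $E_6$ points.

Choose a metric on $K$. In an isometric coordinate $z:K\to\mathbb C$, write
$$T=\operatorname{Re}(\bar\alpha z^3+3\bar\beta z^2\bar z),\qquad \Phi(T)=|\alpha|^2\alpha-\beta^3 .$$
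The cube $4(\operatorname{Re}\bar cz)^3$ has $\alpha=c^3$ and $\beta=|c|^2c$. It follows that $\Phi$ vanishes exactly on the cubes. Differentiating in $\beta$ shows that $\Phi$ is a submersion at nonzero cubes.

Under $O(2)$, the function $\Phi$ transforms like $z^3$. So $\Phi(T)$ is a section of an associated plane bundle. This bundle has Euler number $3\nu(f)$, because cubing a section of $K$ triples the index of every zero.

In the model $E_6^\delta$, the surface $\Sigma$ has coordinates $(y,q_5)$. Up to a constant factor,
$$T=dx^3+q_5\,dx\,dy^2+4\delta y\,dy^3 .$$
The tangent plane to the cubes at $dx^3$ is spanned by $dx^3$ and $dx^2dy$. Hence the zero of $\Phi(T)$ has index $\kappa_\delta=\pm1$.

The two models are related by
$$-F_{E_6^+}(-x,y,q)=F_{E_6^-}(x,y,q_1,-q_2,-q_3,q_4,q_5),$$
and this change of $q$ preserves orientation. Replacing $T$ by $-T$ negates $\Phi(T)$, which does not affect an index in the plane. By $(*)$, we get $\kappa_-=-\kappa_+$. Summing the indices gives $3\nu(f)=\kappa_+\big((\sigma_f)_+-(\sigma_f)_-\big)$. ∎

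Thus $\sigma_f$ is admissible, and (d) is necessary.

A factor 3 is familiar from the complex Thom polynomial of $E_6$ [K], and Vassiliev's integer classes [V] count $E_6$ points using an orientation of $L$. Here the signs come from $V$, and $L$ may be non-orientable.

## 4. The complex of multisingularities modulo 2

We use a multisingular version of Vassiliev's complex [V]. Let $\mathcal C$ be the polynomial algebra over $\mathbb F_2$ on the germ types of §1.1, graded by codimension. Let $\partial X$ be the sum of the types of the rays of $M_X$. The strata of a product model are products of strata, so $\partial$ is a derivation. From [S25, Table 6] we read
$$\begin{aligned}
&\partial t=\partial A_3^\pm=\partial A_5^\pm=0, &&\partial A_2=s,\\
&\partial A_4=A_2^2+t(A_3^++A_3^-), &&\partial D_4^\pm=t(A_3^++A_3^-),\\
&\partial D_5^\pm=t(D_4^++D_4^-), &&\partial A_6=A_3^+A_3^-+t(A_5^++A_5^-),\\
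&\partial D_6^\pm=(A_3^+)^2+(A_3^-)^2+t(D_5^++D_5^-), &&\partial E_6^\delta=(A_3^\delta)^2+t(A_5^++A_5^-).
\end{aligned}$$
One checks on generators that $\partial^2=0$ and that $\partial$ preserves parity. The relations (R) immediately imply:

> $(**)$ The highest codimension in the support of a nonzero $e\in\mathcal E$ is odd, and the part of $e$ in that codimension is a cycle modulo 2.

For $c\in\mathcal C_5$, let $\pi(c)\in\mathbb F_2^3$ consist of the coefficients of $D_6^-,E_6^+,E_6^-$ after setting $t=1$.

**Lemma 8.**

1. *The map $\partial$ is injective on $\mathcal C_1$, and $H_3(\mathcal C)=0$.*
2. *If all terms of a 5-cycle $c$ have the same parity and $\pi(c)=0$, then $c$ is a boundary.*
3. *The cycles in $\mathcal C_1,\mathcal C_3,\mathcal C_5$ form $\mathbb F_2[t]$-direct summands of coranks $1,3,10$.*

*Proof.* For a cycle $z$ we have $\partial(A_2z)=sz$. So $t^2$ acts as the identity on homology, and inverting $t$ does not change the homology. Put
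$$B=A_4+D_4^+,\qquad z_0=D_6^++D_6^-,\qquad z_\delta=E_6^\delta+A_6+t^{-1}D_4^+A_3^\delta .$$
Then $\partial B=A_2^2$, and $z_0,z_+,z_-$ are cycles. A triangular change of generators writes $\mathcal C[t^{-1}]$ as the tensor product over $\mathbb F_2$ of the following complexes.

* The complex $\mathbb F_2[t^{\pm1},A_2,B]$. It is the Koszul complex of the regular sequence $(s,A_2^2)$ over $\mathbb F_2[t^{\pm1},A_2^2,B^2]$. Its homology is $(\mathbb F_2[t]/(s))[B^2]$.
* The four complexes $\mathbb F_2[G,\partial G]$ for $G=D_4^+,D_5^+,A_6,D_6^+$. Each has homology $\mathbb F_2[G^2]$.
* The algebra $\mathbb F_2[A_3^+,A_5^+,z_0,z_+,z_-]$ with zero differential.

The elements $B^2$ and $G^2$ have degree at least 6. Hence $H_3=0$, and $H_5$ is free over $\mathbb F_2[t]/(s)$ with basis $z_0,z_+,z_-$. Together with $\partial A_2=s$, this proves part 1.

The coefficients of $D_6^-,E_6^+,E_6^-$ in any boundary are divisible by $s$. These coefficients modulo $s$ are therefore the coordinates on $H_5$. A polynomial with only even, or only odd, powers of $t$ is divisible by $s$ exactly when it vanishes at $t=1$. This proves part 2.

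The quotients by the cycles embed in free modules, so the cycles are direct summands. The ranks of $\mathcal C_0,\dots,\mathcal C_5$ are $1,1,3,6,13,24$, and the complex is acyclic over $\mathbb F_2(t)$. So the ranks of $\partial$ on $\mathcal C_1,\dots,\mathcal C_5$ are $1,0,3,3,10$. ∎

## 5. Four maps to the sphere

Let $c_f\in\mathcal C_5$ be the sum of the types of the isolated points of $f$. It is a cycle by $(**)$. Each example below exists in both parities, since we can add a sheet.

**Example 1: $\operatorname{Lk}(D_7^+)$.** In this model, critical points of corank 2 occur only at $x=y=0$ with $q_1=q_2=q_3=0$. The cubic part $x^2y+q_4y^3$ is never a cube. Type $D_6$ occurs exactly on the two halves of the $q_6$-axis, once with each sign. Thus $\pi(c_f)=(1,0,0)$.

**Example 2: $\operatorname{Lk}(E_7)$.** At a critical point $(x,y)$ with zero Hessian we have $x=0$. The cubic part there is
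$$dx^3+3y\,dx\,dy^2+(4q_6y+q_5)\,dy^3 .$$
It is a cube only if $y=q_5=0$. So type $E_6$ occurs exactly on the two halves of the $q_6$-axis, once with each sign. Thus $\pi(c_f)=(*,1,1)$. Admissibility forces $(\sigma_+,\sigma_-)=\pm(1,1)$.

**Example 3: a map with $\nu=\pm2$.** Restrict the family
$$F=\xi_1^3+\xi_2^3+\xi_3^3+q_4\xi_1\xi_2+q_5\xi_1\xi_3+q_6\xi_2\xi_3+q_1\xi_1+q_2\xi_2+q_3\xi_3$$
to $q\in S^5$. Before restriction, the Hessian identifies the source $\{F_\xi=0\}$ with the space of symmetric $3\times3$ matrices. By weighted homogeneity, the preimage $L$ of $S^5$ meets each ray of that space once, transversally.

The resulting map is therefore 2-regular. The surface $\Sigma$ consists of two copies of $\mathbb{RP}^2$, corresponding to the positive and the negative semidefinite matrices of rank one. On each copy, $K$ is the orthogonal complement of the tautological line. This bundle is isomorphic to $T\mathbb{RP}^2$, so each copy contributes $\pm1$ to $\nu$.

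The symmetry
$$F(-\xi,q_1,q_2,q_3,-q_4,-q_5,-q_6)=-F(\xi,q)$$
exchanges the two copies, reverses the orientation of $S^5$ and changes the sign of $F$. By $(*)$, the two contributions are equal. A generic perturbation thus has $\nu=\pm2$.

**Example 4: a map with $\nu$ odd.** We use the Wu manifold $W=SU(3)/SO(3)$, a standard example in Lagrangian cobordism theory (see [Au] for that theory). It is simply connected and has $w_2w_3[W]=1$.

The map $g\mapsto A=gg^{\mathsf T}$ embeds $W$ in a round sphere in the space $\mathbb C^6$ of complex symmetric matrices. The image is Legendrian, since
$$\operatorname{Im}\operatorname{tr}(\bar A\,dA)=\operatorname{Im}d\log\det A=0 .$$
The standard contact $S^{11}$ minus a point is contactomorphic to $J^1\mathbb R^5$. After a perturbation we obtain an exact generic map $f:W\to\mathbb R^5\subset S^5$.

We claim that $w_2(K)[\Sigma]=1$, so that $\nu(f)$ is odd. This is an instance of the known Thom polynomial formulas [V, K], but we give a direct proof.

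Let $\Lambda(5)$ be the Lagrangian Grassmannian of $\mathbb C^5$, stratified by $\dim(\lambda\cap i\mathbb R^5)$. Consider the Schubert variety
$$\Omega=\{\lambda:\dim(\lambda\cap i\mathbb R^4)\ge2\},$$
which has codimension 5. On the stratum of corank 2, it is the transversal zero set of the section of $K^*$ given by the fifth coordinate. Higher coranks have codimension at least 6. So for any $G:W\to\Lambda(5)$ transversal to the strata, the number $w_2(K)[\Sigma]$ is the intersection number of $G$ with $\Omega$ modulo 2.

The ring $H^*(\Lambda(5);\mathbb F_2)$ is the exterior algebra on the tautological classes $w_1,\dots,w_5$ [F]. Write the class dual to $\Omega$ as $aw_5+bw_1w_4+cw_2w_3$.

To find $c$, take the test map $G_0(g)=g\mathbb R^3\oplus\mathbb R^2$. Its corank is the multiplicity of $-1$ as an eigenvalue of $gg^{\mathsf T}$. Corank 3 does not occur. Corank 2 occurs on the $\mathbb{RP}^2$ of real conjugates of $\operatorname{diag}(-1,-1,1)$, where $K\cong T\mathbb{RP}^2$. The map is transversal to the strata, because $W$ is a fibre of $\det^2:\Lambda(3)\to S^1$ and $\det^2$ is a submersion on each stratum of corank at most 2. Its intersection number with $\Omega$ is therefore 1. Since $G_0^*w_1=G_0^*w_5=0$, we get $c=1$.

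The Gauss map of $f$ pulls $w_j$ back to $w_j(W)$, and $w_1(W)=w_5(W)=0$. This proves the claim. By Proposition 7, the total number of $E_6$ points of $f$ is odd.

**Proposition 9.** *Fix a parity, and consider exact generic maps of that parity to the oriented sphere $S^5$.*

1. *Every 5-cycle of that parity equals $c_f$ for some such map.*
2. *Every admissible flow supported in that parity equals $\sigma_f$ for some such map.*

*Proof.* (1) By Lemma 3, the cycles $c_f$ form a group. It contains all boundaries of the given parity, since $c_{\operatorname{Lk}(X)}=\partial X$ for every monomial $X\in\mathcal C_6$. Examples 1, 2 and 4 give the values $(1,0,0)$, $(*,1,1)$ and $(*,a,b)$ of $\pi$, with $a+b=1$. These span $\mathbb F_2^3$. Now apply Lemma 8(2).

(2) The flows $\sigma_f$ form a group, by Lemma 3 and reflection of $S^5$. Example 2 gives $(\sigma_+,\sigma_-)=\pm(1,1)$. In Examples 3 and 4, the difference $\sigma_+-\sigma_-$ is $\pm6$ and an odd multiple of 3, respectively. Hence every pair with $\sigma_+\equiv\sigma_-\pmod3$ occurs. It remains to realize the flows with $\sigma_+=\sigma_-=0$.

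For $X\in\{A_6,E_6^+,E_6^-\}$, the map $\operatorname{Lk}(XA_2t^k)$ has exactly four chiral points. Their types are
$$Xt^k,\quad Xt^{k+2},\quad A_5^+A_2t^{k+1},\quad A_5^-A_2t^{k+1}.$$
These edges form a square in $\Gamma$, so the flow of this map is a unit flow around the square.

By subtracting such flows, move all values on rungs to the lowest level $k$ of the given parity. This preserves $\sigma_\pm$, so all $E_6^\pm$ rungs now have value zero. The remaining flow is supported on the rails and a single $A_6$ rung. This subgraph has no cycles, so the flow is zero. ∎

## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Condition (a) is Sedykh's theorem, and (b) is obvious. We proved the necessity of (c) in §2 and of (d) in §3.

Conversely, let $e$ satisfy (a)–(d). All maps below are exact, generic and of the parity of $e$. A map to $S^5$ can be transferred to $V$ by taking its sum with a trivial covering of $V$, whose Euler vector is zero.

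*Step 1: isolated points.* By Proposition 9(1), choose a map $f$ to $S^5$ with $e_f\equiv e\pmod2$ in codimension 5.

If $V$ is orientable, take $\sigma$ as in (d). Then $(\sigma-\sigma_f)/2$ is an integer flow, and it is admissible because 2 is invertible modulo 3. Realize it by a map $g$, using Proposition 9(2), and replace $f$ by $f\#g\#g$. Now $\sigma_f=\sigma$ as well.

Transfer $f$ to $V$ and apply Lemma 5 as many times as possible. If $V$ is non-orientable, at most one isolated point of each type remains. If $V$ is orientable, the same holds for the achiral types, and exactly $|\sigma(X)|$ points remain of each chiral type $X$.

In either case, $e(X)-e_f(X)$ is even and non-negative for every $X$ of codimension 5. Add $(e(X)-e_f(X))/2$ copies of $\operatorname{Lk}(X)$. Now $e_f=e$ in codimension 5.

*Step 2: surfaces.* By $(**)$, the difference $e-e_f$ vanishes in codimension 4, and its part in codimension 3 is a cycle modulo 2. By Lemma 8(1), this cycle is $\partial\sum X_j$, where the $X_j$ have codimension 4 and the given parity. Add the maps $\operatorname{Lk}(X_j)$. They create no isolated points and make the difference even in codimension 3. Remove that difference using Lemma 1.

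*Step 3: hypersurfaces.* Now $e-e_f$ vanishes in codimension 2 as well. Its part in codimension 1 is even, by $(**)$ and Lemma 8(1). Remove it using Lemma 1. Then $e_f=e$ by $(**)$.

Finally, a closed immersed Lagrangian submanifold of $T^*\mathbb R^5$ gives a map of even parity to $S^5$. Conversely, summing a map of even parity with the empty map, as in Lemma 3, creates a point of type $\mathbf 1$ without changing the Euler vector. Deleting this point increases $e(\mathbf 1)$ by 1. ∎

For non-orientable $V$, Step 1 realizes any non-negative vector in codimension 5 that has a single parity and is a cycle modulo 2. The cycle $tz_+=E_6^+t+A_6t+D_4^+A_3^+$ gives the example in §1.3.

**Proof of Corollary B.** The system (R) splits by parity, so it suffices to treat $e\in\mathcal E$ of a single parity. Let $e'$ be the Euler vector of a sum of links of types of codimension 5 of that parity. Choose it so that $e+e'$ is non-negative in codimension 5 and is at least 2 on both $A_6t^k$ and $E_6^+t^k$ for some $k$.

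Take $(e+e')(X)$ copies of each edge $X$ of $\Gamma$. All vertex degrees are even, by the formula for $A_5^\delta t^j$ in [S25, Table 1]. Set aside two digons, each consisting of one edge $A_6t^k$ and one edge $E_6^+t^k$. Split the remaining edges into cycles and orient each cycle.

Orienting the two digons changes $\sigma_+$ by $-2$, $0$ or $2$, as we choose. One of these choices gives an admissible flow. By Theorem A, $e+e'$ is an Euler vector. So $e$ is a difference of two Euler vectors. ∎

## 7. Proof of Theorem C

For a type $X$ without a factor $t$, put $[X]=\sum_ke_f(Xt^k)t^k\in\mathbb Z[t]$. Omitted signs are summed over, as before. The new congruences come from dividing by $s$ before setting $t=1$. This is allowed modulo any integer, because $s$ is monic.

**The first two congruences.** Take the formulas for the curves $A_5^\delta$, $A_3^2$, $A_2^4$ and $A_3A_2^2$ in [S25, Table 1], summing over omitted signs. Their integrality gives, modulo 2,
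$$t([A_6]+[E_6])\equiv s[A_5^\delta A_2],\qquad [A_6]+[E_6]\equiv s[A_3^2A_2],\tag{7.1}$$
$$[A_4A_2^2]\equiv s[A_2^5],\qquad [A_4A_3]\equiv s[A_3A_2^3].\tag{7.2}$$
By (7.1), $[A_5^\delta A_2]\equiv t[A_3^2A_2]$. Now set $t=1$.

**The third congruence.** Let $\Delta$ denote the value for $\delta=+$ minus the value for $\delta=-$. Subtract the formulas for $A_3^\pm$ in the same table and multiply by 4. Modulo 4 this gives
$$\begin{aligned}
2s\,\Delta[A_3^\delta A_2]\equiv{}&s^3\Delta[A_3^\delta A_2^3]+s^2\Delta[A_5^\delta A_2]+2t^2s\,\Delta[D_4A_3^\delta]\\
&+(s^2-2)\Delta[A_4A_3^\delta]+2ts^2\Delta[(A_3^\delta)^2A_2].
\end{aligned}$$
By (7.2), $-2\Delta[A_4A_3^\delta]\equiv2s[A_3A_2^3]\pmod4$. Substitute this, divide by $s$, set $t=1$ and divide by 2. The result is
$$A_3A_2\equiv A_5A_2+D_4A_3+A_4A_3+A_3A_2^3\equiv E_6+A_3A_2^3\pmod2 .$$

**The fourth congruence.** Subtract the two formulas of [S25, Table 2] to obtain
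$$4([\mathbf 1]-[A_2^2])=\sum_X t^{j_X}p_X(t^2)[X],\qquad j_X\in\{0,1\}.$$
The integer polynomials $p_X$ have the following values.

| $X$ | $p_X(1),\ p_X(-1)$ | $X$ | $p_X(1),\ p_X(-1)$ | $X$ | $p_X(1),\ p_X(-1)$ |
|---|---|---|---|---|---|
| $A_2$ | $4,\ 0$ | $E_6$ | $62,\ -6$ | $A_4A_3$ | $20,\ -4$ |
| $A_4$ | $-4,\ 0$ | $D_6^+$ | $56,\ -4$ | $D_4^+A_2^2$ | $68,\ 0$ |
| $D_4^+$ | $-8,\ -4$ | $D_6^-$ | $52,\ -16$ | $D_4^-A_2^2$ | $72,\ -4$ |
| $D_4^-$ | $-8,\ 4$ | $D_5A_2$ | $68,\ 0$ | $A_4A_2^2$ | $42,\ -2$ |
| $A_3A_2$ | $-8,\ -4$ | $A_5A_2$ | $28,\ 0$ | $A_3^2A_2$ | $32,\ 0$ |
| $A_2^3$ | $-20,\ 0$ | $D_4^+A_3$ | $32,\ -4$ | $A_3A_2^3$ | $68,\ 0$ |
| $A_6$ | $18,\ -2$ | $D_4^-A_3$ | $32,\ -12$ | $A_2^5$ | $144,\ 0$ |

Write $p_X(t^2)=p_X(-1)+s\,r_X(t)$. By (7.1) and (7.2), the remainders $p_X(-1)$ contribute
$$2([A_6]+[E_6]+[A_4A_2^2])\equiv2s([A_3^2A_2]+[A_2^5])\pmod4 .$$
Again divide by $s$, set $t=1$ and divide by 2:
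$$A_3^2A_2+A_2^5+\sum_X\frac{p_X(1)-p_X(-1)}4\,X\equiv0\pmod2 .$$
The coefficients in the sum are odd, except for $A_4A_3$, $A_3^2A_2$ and $A_2^5$. Since $A_4A_3$ is even, the sum of all 31 numbers is even.

**Completeness.** The fourteen congruences are independent, since they can be solved successively for
$$D_6^+,\ D_5^+A_2,\ A_4A_3^+,\ A_4A_2^2,\ A_6,\ D_4^+A_3^\pm,\ D_4^+A_2^2,\ D_4^+,\ A_5^\pm A_2,\ A_4,\ A_3^+A_2,\ A_2 .$$
So they define a subgroup of index $2^{14}$. It contains the group $H$ generated by the vectors of actual maps.

Let $c\in\{5,3,1\}$. Every integer vector in codimension $c$ that is a cycle modulo 2 is the leading part of an integer combination of Euler vectors. For $c=5$, this follows from Proposition 9(1) and the links of types of codimension 5. For $c=3$, use Lemma 8(1), the links of types of codimension 4, and Lemma 1. For $c=1$, use Lemma 1.

By Lemma 8(3), after setting $t=1$ these leading parts form subgroups of indices $2^{10}$, $2^3$ and $2$. Hence $H$ has index at most $2^{14}$, and the two groups coincide. ∎

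**A correction.** The abstract and introduction of the January 2024 version of [S25] state that $D_4^+A_2^2+D_4^-A_2^2+\frac12A_4A_3$ is always even. This does not follow from (1.1), and it is false. The map $\operatorname{Lk}(A_4A_3^+)$ has exactly two isolated points, both of type $A_4A_3^+$, so the expression equals 1. The congruences (1.1) themselves are unaffected.

## 8. Embedded Lagrangian submanifolds

Some authors require $L$ to be embedded. All our necessary conditions still hold in that class. We do not claim exact realization there, but the following completeness statements remain true.

**Proposition 10.** *For closed embedded Lagrangian submanifolds of $T^*V$, the system (R) is complete over $\mathbb R$. Every universal linear congruence modulo 2 between the 31 numbers follows from (1.1) and (1.2). The counterexample at the end of §7 also has an embedded version.*

*Proof.* Perturb a given immersion so that its double points are transversal and lie over distinct regular values. Near such a point, the two sheets are Lagrangian equivalent to $\{p=0\}$ and $\{p=dQ_i\}$, where $Q_i$ is the standard quadratic form of index $i$. Exchanging the sheets replaces $i$ by $5-i$, so we may take $i\in\{0,1,2\}$.

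For each $i$, fix one generic Polterovich surgery [P] of this model. It removes the double point and can be made arbitrarily small by a homothety. If there are $k$ other sheets, it changes the Euler vector by a fixed vector $v_{i,k}$.

For $i=0$, choose the surgery $\{(q,p)=(r\omega,\rho\omega)\}$, where $\omega\in S^4$ and $(r,\rho)$ runs over a convex curve in $r>0$ that rounds the corner between the two rays. Its caustic is a single fold sphere.

We can also create double points without changing the map $f$. Take a regular value over which no three sheets are collinear in the cotangent fibre. Choose coordinates in which the generating functions of two given sheets differ by $q_1$. Choose a compactly supported $\phi$ such that $q_1+\phi$ has exactly two critical points, nondegenerate and of indices $i$ and $i+1$. Add
$$\varepsilon^2\phi(q_1/\varepsilon^2,q_2/\varepsilon,\dots,q_5/\varepsilon)$$
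to the generating function of the first sheet. Its differential is within $O(\varepsilon)$ of the line $\mathbb R\,dq_1$, so for small $\varepsilon$ no other sheet is met. In this way we can add pairs of double points of classes $(0,1)$, $(1,2)$ or $(2,2)$.

A real linear functional that vanishes on all embedded Euler vectors therefore vanishes on $v_{0,k}+v_{1,k}$, on $v_{1,k}+v_{2,k}$ and on $2v_{2,k}$. So it vanishes on every $v_{i,k}$, and hence on all immersed Euler vectors. Corollary B gives the first assertion.

For the other assertions, add pairs until, for each $k$, the numbers of double points of classes 1 and 2 are divisible by 4. Then perform all the surgeries. The Euler vector changes by multiples of 4 in codimension at least 2, and by even numbers in codimension 1. Now apply Theorem C and the counterexample of §7. ∎
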